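\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\into}{\int_\Omega}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\hlog}{\mathcal{H}_{\log}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\hH}{\textnormal{(H)}}
\newcommand{\hf}[1]{\textnormal{(f$_{#1}$)}}
\newcommand{\hC}[1]{\textnormal{(C$_{#1}$)}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
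\DeclareMathOperator{\dist}{dist}

\title[Sign-changing solutions without monotonicity]{Sign-changing solutions of logarithmic double phase problems without monotonicity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem $\mathcal{G}u=\lambda f(x,u)$ in $\Omega$, $u=0$ on $\partial\Omega$, where $\mathcal{G}$ is the logarithmic double phase operator with continuous exponents $1<p(x)\le q(x)<p^*(x)$ and a bounded measurable weight, and $f$ is a subcritical Carath\'eodory function which is superlinear on some open subset of $\Omega$. We show that the assumptions of the mountain pass theorem, that is, a positive lower bound for the energy on one sphere and the Cerami condition, already produce a sign-changing solution. There are also a nonnegative and a nonpositive nontrivial solution if $f(\cdot,0)=0$, and infinitely many sign-changing solutions if $f$ is odd. Without the Cerami condition the same holds for almost every $\lambda$ in the mountain pass range. In particular, the three solutions theorem of Arora, Crespo-Blanco and Winkert holds without the monotonicity of $f(x,t)/|t|^{q_+}$, the gap condition $q_++1<p_-^*$ and the monotonicity of $p$. Finally, we count nodal domains under a monotonicity assumption in which the exponent $q_++1$ is lowered to $q_++3/8$.
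\end{abstract}

\maketitle

\section{Introduction}

Double phase energies
\[
u\mapsto\into\big(|\nabla u|^p+\mu(x)|\nabla u|^q\big)\dx
\]
go back to Zhikov \cite{Zh}, who used them to model composites whose hardening law changes from point to point. They are functionals with nonstandard growth in the sense of Marcellini \cite{Ma}. For the regularity of their minimizers we refer to Colombo--Mingione \cite{CM}, and to Baroni--Colombo--Mingione \cite{BCM} for phases that differ only by a logarithm. Arora--Crespo-Blanco--Winkert \cite{ACW} combined the logarithmic perturbation with variable exponents. They considered
\begin{equation}\label{eq:I}
I(u)=\into\Phi(x,|\nabla u|)\dx,\qquad \Phi(x,t)=\frac{t^{p(x)}}{p(x)}+\mu(x)\frac{t^{q(x)}}{q(x)}\log(e+t),
\end{equation}
together with the operator $\mathcal{G}u=-\operatorname{div}\big(h(x,|\nabla u|)\nabla u/|\nabla u|\big)$, where
\[
h(x,t)=\partial_t\Phi(x,t)=t^{p(x)-1}+\mu(x)t^{q(x)-1}\Big[\log(e+t)+\frac{t}{q(x)(e+t)}\Big].
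\]
The present paper is about the problem
\begin{equation}\label{eq:P}
\mathcal{G}u=\lambda f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\lambda>0$. Its energy functional is
\[
\ph_\lambda(u)=I(u)-\lambda\into F(x,u)\dx,\qquad F(x,t)=\int_0^tf(x,s)\,\mathrm{d}s.
\]

The main existence result of \cite{ACW} provides, for superlinear $f$, two solutions of constant sign and a sign-changing one. The latter minimizes the energy on the nodal Nehari set. For this it is assumed that $p$ is monotone in some direction and that
\begin{equation}\label{eq:old}
q_++1<p_-^*,\qquad t\mapsto\frac{f(x,t)}{|t|^{q_+}}\ \text{ is increasing on $(-\infty,0)$ and on $(0,\infty)$}.
\end{equation}
For constant exponents and $f(x,t)=|t|^{r-2}t$, this leaves only the part $q+1\le r<p^*$ of the natural range $q<r<p^*$, and it leaves nothing if $N\ge p^2+p$. Some gap is inherent in the method, because for $r$ close to $q$ the fibering maps can have several critical points, see Example \ref{ex}.

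Among the later works on this operator we mention Arora--Crespo-Blanco--Winkert \cite{ACW2} (embeddings and critical growth), Ho--Kim--Winkert \cite{HKW} (H\"older regularity), Morabito--Winkert \cite{MW} (two solutions with energies of opposite sign) and Borer--Gasi\'nski--Stapenhorst--Winkert \cite{BGSW} (a sign-changing solution under a nonlinear boundary condition). The last paper again uses the nodal Nehari set. So do the works on superlinear double phase problems without logarithm by Liu--Dai \cite{LD}, Papageorgiou--R\u{a}dulescu--Repov\v{s} \cite{PRR} and Crespo-Blanco--Winkert \cite{CW}. For the Laplacian and the $p$-Laplacian one can use invariant sets of a descending flow instead, see Liu--Sun \cite{LS}, Bartsch--Liu \cite{BL}, Bartsch--Liu--Weth \cite{BLW} and Boureanu--Noris--Terracini \cite{BNT}. There the invariance is derived from pointwise conditions on $f$ or from sub- and supersolutions, with the help of homogeneous estimates or of $C^1$-regularity. Neither tool is available for $\mathcal{G}$ when $p,q$ are only continuous and $\mu$ is only bounded.

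We now summarize our results. Let $q(x)<p^*(x)$ on $\close$ and let $f$ be a subcritical Carath\'eodory function which is superlinear on some open subset of $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If $\inf_{\|u\|=\rho}\ph_\lambda(u)>0$ for some $\rho>0$ and $\ph_\lambda$ satisfies the Cerami condition, then \eqref{eq:P} has a sign-changing solution. It also has two solutions of constant sign if $f(\cdot,0)=0$, and infinitely many sign-changing solutions if $f$ is odd (Theorem \ref{th:main}). No monotonicity or one-sided Lipschitz condition is imposed on $f$, and the first assertion needs no pointwise condition at $t=0$. We are not aware of such a statement even for the $p$-Laplacian.
\item Without any compactness condition, the same conclusions hold for almost every $\lambda$ for which such a sphere exists (Theorem \ref{th:ae}).
\item The assumptions in (i) can be verified under pointwise inequalities between the exponents (Theorem \ref{th:explicit}). In particular, the hypotheses which give two solutions of constant sign in \cite{ACW} already give the sign-changing one, and the whole range $q<r<p^*$ is covered in the model case.
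\item If $f(x,t)/|t|^{Q-1}$ is nondecreasing for some $Q\ge q_++3/8$, then there is a least energy sign-changing solution and it has exactly two nodal domains. For odd $f$ there are sign-changing solutions $w_j$ with at most $j$ nodal domains whose energies tend to infinity (Theorem \ref{th:nodal}).
\end{enumerate}
Thus monotonicity is needed only for counting nodal domains. We do not know whether the exceptional set of parameters in (ii) can be nonempty.

Our main idea concerns the choice of the invariant sets. In place of metric neighborhoods of the cones $\pm P$, where $P$ consists of the nonnegative functions, we use $U\pm P$, where $U$ is the potential well inside the mountain pass sphere. These sets are invariant under every deformation that preserves the order and does not increase the energy. Their size is controlled by the energy alone, so they survive the approximation of $f$ by bounded Lipschitz functions, for which such deformations exist. Bounds that are uniform along the approximation come from the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}. We apply it also to the family $\ph_\lambda(u)+I(\tau u)$, which yields Cerami sequences of $\ph_\lambda$ although $I$ is not homogeneous.

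The other ingredients have known sources. Minimax values outside invariant sets and the count of nodal domains by comparison of energies follow Bartsch--Liu--Weth \cite{BLW}. The descent map is of the type used in \cite{BL}, and we treat it as a step of the difference-of-convex iteration, see Pham Dinh--Le Thi \cite{PL}. In Hilbert spaces the monotonicity trick has been combined with invariant cones by Zou \cite{Zo} and Song--Zou \cite{SZ}, and its combination with Fatou's lemma along an approximation appears in Cheng--Zhou \cite{CZ}. Testing with $u$ divided by a variable exponent is a device from Zhang--Zhao \cite{ZZ}.

Section \ref{sec:pre} collects the facts we need about the function space and the operator. In Section \ref{sec:en} we introduce the assumptions on $f$ and approximate the energy. Section \ref{sec:inv} contains the minimax construction. The existence theorems are proved in Section \ref{sec:sol}, and Section \ref{sec:nod} deals with nodal domains and examples.

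\section{Function space and preliminaries}\label{sec:pre}

For $r\in C(\close)$ we write $r_-=\min_{\close}r$ and $r_+=\max_{\close}r$. The Sobolev conjugate of $s$ is $s^*=Ns/(N-s)$ if $s<N$ and $s^*=\infty$ otherwise, and $t^\pm=\max\{\pm t,0\}$. The letters $c,C$ denote positive constants which may change from line to line. The following is assumed throughout.
\begin{enumerate}
\item[\hH] $\Omega\subseteq\R^N$, $N\ge2$, is a bounded Lipschitz domain, $0\le\mu\in L^\infty(\Omega)$, and $p,q\in C(\close)$ satisfy $1<p(x)\le q(x)<p^*(x)$ on $\close$.
\end{enumerate}
Let $\hlog(x,t)=t^{p(x)}+\mu(x)t^{q(x)}\log(e+t)$, with Luxemburg norm $\|\cdot\|_{\hlog}$. We work in $X=W_0^{1,\hlog}(\Omega)$, the closure of $C_c^\infty(\Omega)$ in the corresponding Musielak-Orlicz Sobolev space, with the norm $\|u\|=\|\,|\nabla u|\,\|_{\hlog}$. We put
\[
P=\{u\in X\colon u\ge0\text{ a.e.\ in }\Omega\},\qquad \kappa=\max_{t\ge0}\frac{t}{(e+t)\log(e+t)}\approx0.318 .
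\]
A function in $X$ is called sign-changing if it does not belong to $P\cup(-P)$. The next statement is contained in \cite[Propositions 3.4 and 3.6--3.9, Theorems 4.1 and 4.4]{ACW}. We use the numbering of the arXiv version of that paper.

\begin{proposition}\label{pr:space}
Let \hH{} be satisfied.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $X$ is a separable reflexive Banach space and $\|u\|_{\hlog}\le C\|u\|$ on $X$. It embeds continuously into $W_0^{1,p(\cdot)}(\Omega)$, and compactly into $L^{r(\cdot)}(\Omega)$ if $r\in C(\close)$ and $1\le r<p^*$ on $\close$.
\item $\frac1{q_+}\min\{\|u\|^{p_-},\|u\|^{q_++\kappa}\}\le I(u)\le\max\{\|u\|^{p_-},\|u\|^{q_++\kappa}\}$ for $u\in X$.
\item The maps $u\mapsto u^\pm$ are continuous from $X$ to $X$, and $\nabla u^\pm=\pm1_{\{\pm u>0\}}\nabla u$.
\item $I\in C^1(X)$, and $A=I'$ is strictly monotone and of type \textnormal{(S$_+$)}, that is, $u_n\weak u$ and $\limsup_n\langle A(u_n),u_n-u\rangle\le0$ imply $u_n\to u$.
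\end{enumerate}
\end{proposition}

We say that $p$ is monotone in a direction if there is $l\in\R^N\setminus\{0\}$ such that, for each $x\in\Omega$, the function $t\mapsto p(x+tl)$ is monotone on $\{t\colon x+tl\in\Omega\}$. In this case Fan--Zhang--Zhao \cite[Theorem 3.3]{FZZ} proved that
\begin{equation}\label{eq:modP}
\into|u|^{p(x)}\dx\le C\into|\nabla u|^{p(x)}\dx\quad\text{for all }u\in W_0^{1,p(\cdot)}(\Omega).
\end{equation}

\begin{lemma}\label{le:homeo}
Let $\Lambda\in C^1(X)$ be convex and nonnegative. Then $A+\Lambda'\colon X\to X^*$ is a homeomorphism, and the preimage of $y\in X^*$ is the unique minimizer of $I+\Lambda-y$.
\end{lemma}

\begin{proof}
The functional $I+\Lambda-y$ is strictly convex, continuous and coercive, so it has exactly one critical point, namely its minimizer. Let $y_n\to y$ and let $u_n$ be the preimage of $y_n$. From $I(u_n)\le\Lambda(0)+\|y_n\|_*\|u_n\|$ we see that $\{u_n\}$ is bounded. If $u_n\weak u$ along a subsequence, the monotonicity of $\Lambda'$ gives
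\[
\langle A(u_n),u_n-u\rangle\le\langle y_n-\Lambda'(u),u_n-u\rangle\to0 .
\]
Hence $u_n\to u$ along this subsequence and $u$ is the preimage of $y$. It follows that the whole sequence converges to $u$.
\end{proof}

\begin{lemma}\label{le:h}
For a.a.\ $x\in\Omega$ the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $th(x,t)\le\big(q(x)+1/\log(e+t)\big)\Phi(x,t)$ for all $t\ge0$.
\item If $Q\ge q_++3/8$, then $t\mapsto h(x,t)/t^{Q-1}$ is nonincreasing on $(0,\infty)$.
\end{enumerate}
Moreover, $\kappa<3/8$.
\end{lemma}

\begin{proof}
We omit the variable $x$. Part (i) follows from $th(t)\le q\Phi(t)+\mu t^q/q$. For (ii) put $s=t/(e+t)$ and $L=\log(e+t)=1-\log(1-s)$. Then $h(t)=t^{p-1}+\mu t^{q-1}\zeta(t)$ with $\zeta=L+s/q$, and
\begin{equation}\label{eq:zeta}
\frac{t\zeta'(t)}{\zeta(t)}=\frac{s+s(1-s)/q}{L+s/q}.
\end{equation}
It suffices to show that $8(s+s(1-s)/q)\le3(L+s/q)$. Both sides are affine in $1/q\in[0,1]$, so we check the endpoints. From $\log(e(1-s))\le e(1-s)-1$ we get $L\ge3-e+es\ge es$. This settles the endpoint $1/q=0$ and shows that $\kappa\le1/e<3/8$. For $1/q=1$ we use $L\ge1+s+s^2/2$ and find that the right-hand side exceeds the left-hand side by at least $\frac{19}2s^2-10s+3>0$.
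\end{proof}

We close the section with three classical tools. For the first two see Dinca--Mawhin \cite{DM}, and for the third see Ekeland \cite{Ek}.

\begin{theorem}[Poincar\'e-Miranda]\label{th:PM}
Let $d=(d_1,d_2)\colon[0,1]^2\to\R^2$ be continuous with $d_1(0,t)\le0\le d_1(1,t)$ and $d_2(s,0)\le0\le d_2(s,1)$ for all $s,t\in[0,1]$. Then $d$ has a zero.
\end{theorem}

\begin{theorem}[Borsuk-Ulam]\label{th:BU}
Let $O$ be a bounded symmetric open neighborhood of $0$ in $\R^j$, $j\ge2$. Then every odd continuous map $\partial O\to\R^{j-1}$ has a zero.
\end{theorem}

\begin{theorem}[Ekeland]\label{th:Ek}
Let $E\in C^1(X)$ be bounded below, $d\ge0$ and $E(u)\le\inf_XE+d$. Then there is $v\in X$ with $\|v-u\|\le\sqrt d$ and $\|E'(v)\|_*\le\sqrt d$.
\end{theorem}

\section{Energy functional and its approximation}\label{sec:en}

We call a Carath\'eodory function $b\colon\Omega\times[0,\infty)\to[1,\infty)$ subcritical if it is nondecreasing in $t$, $b(\cdot,1)\in L^\infty(\Omega)$, $b(x,2t)\le Cb(x,t)$ for a.a.\ $x$ and all $t$, and $X$ embeds compactly into the Musielak-Orlicz space $L^{\cB}(\Omega)$, where $\cB(x,t)=\int_0^tb(x,s)\,\mathrm{d}s$. By Proposition \ref{pr:space} (i), the basic example is
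\begin{equation}\label{eq:power}
b(x,t)=C\big(1+t^{r(x)-1}\big),\qquad C\ge1,\quad r\in C(\close),\quad1<r<p^*\text{ on }\close .
\end{equation}
The general definition also makes it possible to use the finer embeddings of \cite{ACW2} when the data are more regular. Our assumptions on $f$ are the following.
\begin{enumerate}
\item[\hf1] $f\colon\Omega\times\R\to\R$ is a Carath\'eodory function and there is a subcritical $b$ such that $|f(x,t)|\le b(x,|t|)$ for a.a.\ $x\in\Omega$ and all $t\in\R$.
\item[\hf2] There is a nonempty open set $\omega\subseteq\Omega$ such that
\[
\lim_{|t|\to\infty}\frac{F(x,t)}{\mathcal{H}_\omega(|t|)}=+\infty\quad\text{uniformly for a.a.\ }x\in\omega,
\]
where $\mathcal{H}_\omega(t)=\esssup_{y\in\omega}\hlog(y,t)$.
\end{enumerate}
We say that $f$ is odd if it is odd in $t$. The properties of $b$ imply that $b(\cdot,t)\in L^\infty(\Omega)$ for each $t$, and that there is $C_0\ge1$ with
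\begin{equation}\label{eq:b}
b(x,t+1)\le C_0b(x,t),\qquad b(x,s)t\le\cB(x,s+t)\le C_0\big(\cB(x,s)+\cB(x,t)\big)
\end{equation}
for a.a.\ $x$ and all $s,t\ge0$. For $u\in X$ and a Carath\'eodory function $g$ with $|g(x,t)|\le Cb(x,|t|)$ we set
\[
\varrho(u)=\into\cB(x,|u|)\dx,\qquad J_g(u)=\into\int_0^{u(x)}g(x,s)\,\mathrm{d}s\dx .
\]
Both quantities are finite, and $\varrho(u)=\varrho(u^+)+\varrho(u^-)$.

\begin{lemma}\label{le:conv}
Let $g_n,g$ be Carath\'eodory functions whose moduli are bounded by $Cb(x,|t|)$, with $C$ independent of $n$. Suppose that $g_n(x,\cdot)\to g(x,\cdot)$ locally uniformly for a.a.\ $x$. Then $J_g\in C^1(X)$ with $\langle J_g'(u),v\rangle=\into g(x,u)v\dx$, and $u_n\weak u$ in $X$ implies
\[
\varrho(u_n)\to\varrho(u),\qquad J_{g_n}(u_n)\to J_g(u),\qquad J_{g_n}'(u_n)\to J_g'(u)\ \text{ in }X^* .
\]
In particular, on bounded subsets of $X$, $\varrho$ is bounded and $J_{g_n}\to J_g$ uniformly.
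\end{lemma}

\begin{proof}
The formula for the Gateaux derivative follows from \eqref{eq:b} by dominated convergence. Let $u_n\weak u$. It is enough to prove the three limits along a subsequence. The compact embedding gives $\varrho(u_n-u)\to0$. Hence $\{\cB(\cdot,|u_n|)\}$ is uniformly integrable by \eqref{eq:b}, and we may assume that $u_n\to u$ a.e. The first two limits now follow from Vitali's theorem.

Choose $v_n$ with $\|v_n\|\le1$ and
\[
\|J_{g_n}'(u_n)-J_g'(u)\|_*=\into\big(g_n(x,u_n)-g(x,u)\big)v_n\dx .
\]
Along a subsequence $\{v_n\}$ converges weakly and a.e., and $\{\cB(\cdot,|v_n|)\}$ is uniformly integrable as before. The integrands tend to zero a.e.\ and are uniformly integrable by \eqref{eq:b}, which gives the third limit. The choice $g_n=g$ shows that $J_g\in C^1(X)$. The last assertion follows from reflexivity.
\end{proof}

We write $J=J_f$. Then $\ph_\lambda=I-\lambda J\in C^1(X)$, and the weak solutions of \eqref{eq:P} are by definition the critical points of $\ph_\lambda$.

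\begin{lemma}\label{le:anti}
Let \hH, \hf1 and \hf2 be satisfied, let $\lambda>0$ and let $Y$ be a finite dimensional subspace of $C_c^\infty(\omega)$. Then $\ph_\lambda(u)\to-\infty$ as $\|u\|\to\infty$, $u\in Y$.
\end{lemma}

\begin{proof}
It suffices to consider $u_n=t_nv_n$ with $t_n\to\infty$, $\|v_n\|=1$ and $v_n\to v\ne0$ in $C^1(\close)$. The function $\mathcal{H}_\omega$ is nondecreasing, unbounded and satisfies $\mathcal{H}_\omega(2t)\le2^{q_++1}\mathcal{H}_\omega(t)$. Therefore $I(u_n)\le C\mathcal{H}_\omega(t_n)$, and $F(x,u_n)/\mathcal{H}_\omega(t_n)\to\infty$ a.e.\ on $\{v\ne0\}$. Since $F$ is bounded below on $\omega\times\R$, Fatou's lemma gives $\ph_\lambda(u_n)/\mathcal{H}_\omega(t_n)\to-\infty$.
\end{proof}

Next we approximate $f$. For $k\in\N$ let $f_k(x,\cdot)$ be the continuous function which is affine on each interval $[i/k,(i+1)/k]$, $i\in\mathbb{Z}$, and satisfies
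\[
f_k(x,i/k)=f(x,i/k)\ \text{ if }|i|<k^2,\qquad f_k(x,i/k)=0\ \text{ if }|i|\ge k^2 .
\]
Then $f_k(x,\cdot)\to f(x,\cdot)$ locally uniformly and $|f_k(x,t)|\le b(x,|t|+1)\le C_0b(x,|t|)$. So Lemma \ref{le:conv} applies to $J_k=J_{f_k}$, and
\begin{equation}\label{eq:Jk}
|J(u)|\le\varrho(u),\qquad|J_k(u)|\le C_0\varrho(u)\quad\text{for all }u\in X,\ k\in\N .
\end{equation}
Furthermore, $f_k(x,0)=f(x,0)$, and $f_k$ is odd if $f$ is odd. The function $f_k(x,\cdot)$ vanishes outside $[-k,k]$ and has the Lipschitz constant $L_k=2k\|b(\cdot,k)\|_\infty$. Hence, with
\[
g_k(t)=L_k\max\{-k,\min\{t,k\}\},
\]
both $g_k$ and $f_k+g_k$ are bounded and nondecreasing in $t$.

\section{Invariant sets and minimax levels}\label{sec:inv}

In this section we assume \hH{} and \hf1. We take $\lambda=1$, which is no restriction since $\lambda f$ also satisfies \hf1, and write $\ph=I-J$. We also assume that
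\begin{equation}\label{eq:ring}
m:=\inf_{\|u\|=\rho}\ph(u)>0\quad\text{for some }\rho>0 .
\end{equation}
Let $\{I_\tau\}_{0<\tau\le1}$ be one of the two families
\[
I_\tau(u)=\tau I(u)\qquad\text{or}\qquad I_\tau(u)=I(\tau u).
\]
In both cases $I_\tau$ is even, convex, coercive and of class $C^1$, and $I_\tau(u)/\tau$ is nondecreasing in $\tau$. Thus
\begin{equation}\label{eq:Itau}
0\le I_\tau\le I,\qquad I_{\tau+\eps}-I_\tau\ge\frac\eps\tau I_\tau\quad\text{for }0<\tau<\tau+\eps\le1 .
\end{equation}
We define the perturbed functionals and their potential wells by
\[
\psi_{k,\tau}=I+I_\tau-J_k,\qquad U_{k,\tau}=\{v\in X\colon\|v\|<\rho,\ \psi_{k,\tau}(v)<m/2\}.
\]
The sets $U_{k,\tau}$ are open and shrink as $\tau$ grows. By Lemma \ref{le:conv} there is $k_0$ such that
\begin{equation}\label{eq:ringk}
\psi_{k,\tau}(v)\ge m/2\quad\text{whenever }\|v\|=\rho,\ k\ge k_0,\ 0<\tau\le1 .
\end{equation}
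Since $\psi_{k,\tau}\le2I+C_0\varrho$, there is $\delta>0$, independent of $k$ and $\tau$, with
\begin{equation}\label{eq:delta}
\{v\in X\colon\|v\|<\delta\}\subseteq U_{k,\tau}.
\end{equation}
Finally, we fix $\nu>\sup_{\|v\|\le\rho}\varrho(v)$. As $u\ge v$ implies $u^-\le v^-$, and $u\le v$ implies $u^+\le v^+$, we have
\begin{equation}\label{eq:nu}
\varrho(u^-)<\nu\ \text{ for }u\in U_{k,\tau}+P,\qquad\varrho(u^+)<\nu\ \text{ for }u\in U_{k,\tau}-P .
\end{equation}

The following result takes the place of a deformation lemma.

\begin{proposition}\label{pr:T}
Let $k\ge k_0$ and $0<\tau\le1$, and write $\psi=\psi_{k,\tau}$ and $U=U_{k,\tau}$. There is a continuous map $T\colon X\to X$, which is odd if $f$ is odd and fixes $0$ if $f(\cdot,0)=0$, such that the maps $T_s=(1-s)\operatorname{id}+sT$, $0\le s\le1$, have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
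\item If $u\le v$, then $T_su\le T_sv$.
\item $\psi(T_su)\le\psi(u)$ for all $u\in X$.
\item $T_s$ maps each of the sets $U$, $U+P$ and $U-P$ into itself.
\item Every bounded sequence $\{u_n\}$ with $\psi(u_n)-\psi(Tu_n)\to0$ has a subsequence which converges to a critical point of $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\psi=\Theta-\Psi$ with the convex $C^1$-functionals
\[
\Theta=I+I_\tau+J_{g_k},\qquad\Psi=J_{f_k+g_k}.
\]
By Lemma \ref{le:homeo}, $\Theta'$ is a homeomorphism. We put $T=(\Theta')^{-1}\circ\Psi'$. This map is continuous, and it is odd if $f$ is odd. If $f(\cdot,0)=0$, then $\Psi'(0)=0=\Theta'(0)$, so $T0=0$.

(i) Let $u\le v$, $y=Tu$, $z=Tv$ and $w=(y-z)^+\in X$. Since $f_k+g_k$ is nondecreasing,
\[
\langle\Theta'(y)-\Theta'(z),w\rangle=\langle\Psi'(u)-\Psi'(v),w\rangle\le0 .
\]
The left-hand side is an integral over $\{y>z\}$. Its integrand is a sum of nonnegative terms, because each summand in the integrand of $\Theta$ is convex either in the gradient or in the function. One of these terms is
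\[
\big(|\nabla y|^{p(x)-2}\nabla y-|\nabla z|^{p(x)-2}\nabla z\big)\cdot(\nabla y-\nabla z),
\]
which is positive where $\nabla y\ne\nabla z$. Hence $\nabla w=0$ and so $w=0$. This means $Tu\le Tv$, and (i) follows.

(ii) For $u\in X$ consider the convex functional
\[
E_u(v)=\Theta(v)-\Psi(u)-\langle\Psi'(u),v-u\rangle .
\]
Its minimizer is $Tu$. Moreover, $E_u(u)=\psi(u)$, and $\psi\le E_u$ by the convexity of $\Psi$. Consequently,
\[
\psi(T_su)\le E_u(T_su)\le(1-s)E_u(u)+sE_u(Tu)\le\psi(u).
\]

(iii) Let $v\in U$. By (ii) we have $\psi<m/2$ along the path $s\mapsto T_sv$. By \eqref{eq:ringk} this path does not meet the sphere of radius $\rho$, so it stays in $U$. If $u\in U+P$, then $u\ge v$ for some $v\in U$, and (i) gives $T_su\ge T_sv\in U$. The set $U-P$ is treated in the same way.

(iv) Put $d_n=\psi(u_n)-\psi(Tu_n)$. Since $\psi(Tu_n)\le E_{u_n}(Tu_n)=\min_XE_{u_n}$, we have $E_{u_n}(u_n)\le\min_XE_{u_n}+d_n$. Theorem \ref{th:Ek} provides $v_n$ with $v_n-u_n\to0$ and $\Theta'(v_n)-\Psi'(u_n)\to0$. Along a subsequence $u_n\weak u$, and then $\Psi'(u_n)\to\Psi'(u)$ by Lemma \ref{le:conv}. Thus $v_n\to Tu$ and $u_n\to Tu$. It follows that $u=Tu$, which means $\psi'(u)=0$.
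\end{proof}

Since $X$ is separable, we can fix a sequence $\{\ell_i\}\subseteq X^*$ which separates the points of $X$. For $j\in\N$ let
\[
a_j=\inf\{I(u)\colon u\in X,\ \varrho(u)=2\nu,\ \ell_i(u)=0\text{ for }1\le i\le j-2\}-2C_0\nu .
\]
The sequence $\{a_j\}$ is nondecreasing, and
\begin{equation}\label{eq:aj}
a_j\ge-2C_0\nu,\qquad a_j\to\infty\quad\text{as }j\to\infty .
\end{equation}
Indeed, if it were bounded, almost minimizers would form a bounded sequence whose only weak cluster point is $0$. By Lemma \ref{le:conv} this is incompatible with $\varrho=2\nu$.

We carry out the minimax construction for a cone $\cC\subseteq X$ of any of the following three types, and we denote the dimension of its span by $j$.
\begin{enumerate}
\item[\hC1] $f(\cdot,0)=0$ and $\cC=\{tz_1\colon t\ge0\}$ with $z_1\in P_0\setminus\{0\}$, where $P_0$ is $P$ or $-P$.
\item[\hC2] $\cC=\{sz_1+tz_2\colon s,t\ge0\}$ with linearly independent $z_1\in P$ and $z_2\in-P$.
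\item[\hC3] $f$ is odd and $\cC$ is a subspace of finite dimension $j\ge2$.
\end{enumerate}
We put $K=\{0\}$ in case \hC1 and $K=P\cup(-P)$ in the other two cases. For $R>0$ let
\[
M=\{u\in\cC\colon\|u\|\le R\},\qquad M_0=\{u\in\cC\colon\|u\|=R\}.
\]
For the rest of the section we suppose that $R$ and $\tau_0\in(0,1]$ satisfy
\begin{equation}\label{eq:far}
\max_{M_0}\,(\ph+I_{\tau_0})<-2C_0\nu-1 .
\end{equation}
Then $\varrho>2\nu$ on $M_0$ by \eqref{eq:Jk}. By Lemma \ref{le:conv} there is $k_1\ge k_0$ such that
\begin{equation}\label{eq:fark}
\psi_{k,\tau}<-2C_0\nu-1\ \text{ on }M_0\quad\text{for }k\ge k_1,\ 0<\tau\le\tau_0 .
\end{equation}
For such $k$ and $\tau$ we consider the open set $W_{k,\tau}=U_{k,\tau}+K$. We denote by $\Gamma_{k,\tau}$ the class of continuous maps $\gamma\colon M\to X$ which are the identity on $M_0$ and satisfy
\begin{align*}
&\gamma(0)=0\ \text{ and }\ \gamma(M)\subseteq P_0&&\text{in case \hC1},\\
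&\gamma(M\cap P)\subseteq U_{k,\tau}+P\ \text{ and }\ \gamma(M\cap(-P))\subseteq U_{k,\tau}-P&&\text{in case \hC2},\\
&\gamma\text{ is odd}&&\text{in case \hC3}.
\end{align*}
This class contains the identity.

\begin{lemma}\label{le:link}
For each $\gamma\in\Gamma_{k,\tau}$ there is $u\in\gamma(M)\setminus W_{k,\tau}$ with $\psi_{k,\tau}(u)\ge a_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:Jk} it suffices to find $u\in\gamma(M)\setminus W_{k,\tau}$ with $\varrho(u)=2\nu$ and $\ell_i(u)=0$ for $1\le i\le j-2$. In case \hC1 the intermediate value theorem gives $u\in\gamma(M)$ with $\varrho(u)=2\nu$, and $u\notin U_{k,\tau}$ by the choice of $\nu$. In the other cases we will achieve $\varrho(u^+)=\varrho(u^-)=\nu$, so that $u\notin W_{k,\tau}$ by \eqref{eq:nu}.

In case \hC2 we set, for $(s,t)\in[0,1]^2$,
\begin{gather*}
u=u(s,t)=\gamma\Big(sR\frac{(1-t)z_1+tz_2}{\|(1-t)z_1+tz_2\|}\Big),\\
d_1=\varrho(u)-2\nu,\qquad d_2=\max\{\varrho(u^-),\nu\}-\max\{\varrho(u^+),\nu\}.
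\end{gather*}
Both inequalities in \eqref{eq:nu} apply to $\gamma(0)$, so $d_1(0,t)<0$. We have $d_1(1,t)>0$ because $\varrho>2\nu$ on $M_0$. Also, \eqref{eq:nu} gives $d_2(s,0)\le0\le d_2(s,1)$. By Theorem \ref{th:PM}, $d_1$ and $d_2$ have a common zero. At this point $\varrho(u^+)+\varrho(u^-)=2\nu$. If one of the summands were larger than $\nu$, the other would be smaller and $d_2$ would not vanish. So both equal $\nu$.

In case \hC3 the set $O=\{z\in M\colon\varrho(\gamma(z))<2\nu\}$ contains $0$ and does not meet $M_0$. Hence it is a bounded symmetric open neighborhood of $0$ in $\cC$, and $\varrho\circ\gamma=2\nu$ on its boundary. It remains to apply Theorem \ref{th:BU} to the odd map
\[
z\mapsto\big(\ell_1(\gamma(z)),\dots,\ell_{j-2}(\gamma(z)),\ \varrho(\gamma(z)^+)-\varrho(\gamma(z)^-)\big).\qedhere
\]
\end{proof}

The sets $\gamma(M)\setminus W_{k,\tau}$ are therefore compact and nonempty, and the levels
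\[
c_k(\tau)=\inf_{\gamma\in\Gamma_{k,\tau}}\ \max_{\gamma(M)\setminus W_{k,\tau}}\psi_{k,\tau}
\]
satisfy
\begin{equation}\label{eq:levels}
a_j\le c_k(\tau)\le\max_M\psi_{k,\tau}.
\end{equation}
When $\tau$ grows, $\psi_{k,\tau}$ increases while $\Gamma_{k,\tau}$ and $W_{k,\tau}$ shrink. Hence $c_k$ is nondecreasing on $(0,\tau_0]$.

\begin{proposition}\label{pr:fixedk}
Let $k\ge k_1$ and let $c_k$ be differentiable at $\tau\in(0,\tau_0)$. Then $\psi_{k,\tau}$ has a critical point $u\notin W_{k,\tau}$ with $\psi_{k,\tau}(u)=c_k(\tau)$ and $I_\tau(u)\le\tau c_k'(\tau)$. In case \hC1 it belongs to $P_0$.
\end{proposition}

\begin{proof}
With $T$ from Proposition \ref{pr:T} we define
\[
\chi(u)=\min\big\{1,(\psi_{k,\tau}(u)+2C_0\nu+1)^+\big\},\qquad\eta(u)=T_{\chi(u)}u .
\]
The map $\eta$ is continuous and, by \eqref{eq:fark}, it is the identity on $M_0$. By Proposition \ref{pr:T} it does not increase $\psi_{k,\tau}$ and maps each of $U_{k,\tau}$ and $U_{k,\tau}\pm P$ into itself. In case \hC1 it fixes $0$ and maps $P_0$ into itself, and in case \hC3 it is odd. So $\eta(W_{k,\tau})\subseteq W_{k,\tau}$, and $\eta\circ\gamma\in\Gamma_{k,\tau}$ for all $\gamma\in\Gamma_{k,\tau}$.

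Let $\eps_n\searrow0$ with $\tau_n=\tau+\eps_n\le\tau_0$. Choose $\gamma_n\in\Gamma_{k,\tau_n}\subseteq\Gamma_{k,\tau}$ such that
\[
\psi_{k,\tau_n}\le c_k(\tau_n)+\eps_n^2\quad\text{on }\gamma_n(M)\setminus W_{k,\tau_n}.
\]
Since $\eta\circ\gamma_n\in\Gamma_{k,\tau}$, there is $u_n\in\gamma_n(M)$ with $\eta(u_n)\notin W_{k,\tau}$ and $\psi_{k,\tau}(\eta(u_n))\ge c_k(\tau)$. By invariance $u_n\notin W_{k,\tau}$, and in particular $u_n\notin W_{k,\tau_n}$. Therefore
\begin{equation}\label{eq:chain}
c_k(\tau)\le\psi_{k,\tau}(\eta(u_n))\le\psi_{k,\tau}(u_n)\le\psi_{k,\tau_n}(u_n)\le c_k(\tau_n)+\eps_n^2,
\end{equation}
and the right-hand side tends to $c_k(\tau)$. Together with \eqref{eq:Itau} this yields
\[
\frac{I_\tau(u_n)}{\tau}\le\frac{\psi_{k,\tau_n}(u_n)-\psi_{k,\tau}(u_n)}{\eps_n}\le\frac{c_k(\tau_n)-c_k(\tau)}{\eps_n}+\eps_n\to c_k'(\tau),
\]
so $\{u_n\}$ is bounded. From $\psi_{k,\tau}(u_n)\ge c_k(\tau)\ge-2C_0\nu$ we get $\chi(u_n)=1$, that is, $\eta(u_n)=Tu_n$. Now \eqref{eq:chain} shows that $\psi_{k,\tau}(u_n)-\psi_{k,\tau}(Tu_n)\to0$. By Proposition \ref{pr:T} (iv) a subsequence converges to a critical point $u$. It has all the stated properties, since $X\setminus W_{k,\tau}$ and $P_0$ are closed.
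\end{proof}

We can now remove the approximation of $f$.

\begin{proposition}\label{pr:key}
Let \hH, \hf1 and \eqref{eq:ring} be satisfied, let $\cC$ be of type \hC1, \hC2 or \hC3, and assume \eqref{eq:far}. Then there is $D\in L^1(0,\tau_0)$ such that, for a.a.\ $\tau\in(0,\tau_0)$, the functional $\ph+I_\tau$ has a critical point $u_\tau$ with
\[
\dist(u_\tau,K)\ge\delta,\qquad a_j\le(\ph+I_\tau)(u_\tau)\le\max_M(\ph+I_\tau),\qquad I_\tau(u_\tau)\le\tau D(\tau).
\]
In case \hC1 it belongs to $P_0$.
\end{proposition}

\begin{proof}
Outside a null set, all the monotone functions $c_k$, $k\ge k_1$, are differentiable. By \eqref{eq:levels},
\[
\int_0^{\tau_0}c_k'(\tau)\,\mathrm{d}\tau\le\max_M(2I+C_0\varrho)-a_j .
\]
So $D=\liminf_kc_k'$ is integrable by Fatou's lemma. Fix $\tau$ outside the null set with $D(\tau)<\infty$, and pass to a subsequence with $c_k'(\tau)\to D(\tau)$. Let $u_k$ be the critical points from Proposition \ref{pr:fixedk}. They satisfy $\dist(u_k,K)\ge\delta$ by \eqref{eq:delta}, and they are bounded because $I_\tau$ is coercive. Along a further subsequence $u_k\weak u_\tau$, and Lemma \ref{le:conv} gives
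\[
(A+I_\tau')(u_k)=J_k'(u_k)\to J'(u_\tau)\quad\text{in }X^* .
\]
By Lemma \ref{le:homeo} we conclude that $u_k\to u_\tau$ and $(A+I_\tau')(u_\tau)=J'(u_\tau)$. Since $J_k\to J$ uniformly on bounded sets, all the estimates pass to the limit.
\end{proof}

\section{Constant sign and sign-changing solutions}\label{sec:sol}

Recall that $\ph_\lambda$ satisfies the Cerami condition if every sequence $\{u_n\}\subseteq X$ for which $\{\ph_\lambda(u_n)\}$ is bounded and $(1+\|u_n\|)\ph_\lambda'(u_n)\to0$ has a convergent subsequence. Under this condition the parameter $\tau$ can be sent to zero. We keep the notation of Section \ref{sec:inv}, and we stress that $\delta$ and $a_j$ do not depend on the choice of the cone.

\begin{proposition}\label{pr:cerami}
Let \hH, \hf1 and \eqref{eq:ring} be satisfied and let $\ph$ satisfy the Cerami condition. Let $\cC$ be of type \hC1, \hC2 or \hC3, and suppose that $\ph(u)\to-\infty$ as $\|u\|\to\infty$, $u\in\cC$. Then $\ph$ has a critical point $u$ with
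\[
\dist(u,K)\ge\delta,\qquad a_j\le\ph(u)\le\sup_{\cC}\ph .
\]
In case \hC1 it belongs to $P_0$.
\end{proposition}

\begin{proof}
We use the family $I_\tau(u)=I(\tau u)$. Choosing first $R$ large and then $\tau_0$ small, we obtain \eqref{eq:far}. The function $D$ of Proposition \ref{pr:key} is integrable, while $1/\tau$ is not integrable near $0$. So for each $n$ the set $\{\tau\in(0,\tau_0/n)\colon\tau D(\tau)<1/n\}$ has positive measure. We pick $\tau_n$ in this set such that $u_n=u_{\tau_n}$ exists. Then $I(\tau_nu_n)\to0$, that is, $\tau_nu_n\to0$ in $X$. Since $\ph'(u_n)=-\tau_nA(\tau_nu_n)$, we get
\[
(1+\|u_n\|)\|\ph'(u_n)\|_*=(\tau_n+\|\tau_nu_n\|)\|A(\tau_nu_n)\|_*\to0 .
\]
Moreover, $a_j-I(\tau_nu_n)\le\ph(u_n)\le\sup_{\cC}\ph+\max_MI_{\tau_n}$, and the last term tends to $0$. By the Cerami condition a subsequence of $\{u_n\}$ converges, and its limit has the required properties.
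\end{proof}

This leads to our main result.

\begin{theorem}\label{th:main}
Let \hH, \hf1 and \hf2 be satisfied and let $\lambda>0$. Suppose that $\inf_{\|u\|=\rho}\ph_\lambda(u)>0$ for some $\rho>0$ and that $\ph_\lambda$ satisfies the Cerami condition. Then the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Problem \eqref{eq:P} has a sign-changing weak solution.
\item If $f(\cdot,0)=0$, it also has nontrivial weak solutions $u_0\ge0$ and $v_0\le0$.
\item If $f$ is odd, it has sign-changing weak solutions $w_j$ with $\ph_\lambda(w_j)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le:anti}, Proposition \ref{pr:cerami} applies, with $\lambda f$ in place of $f$, to cones contained in $C_c^\infty(\omega)$. A cone of type \hC2 gives (a), and two cones of type \hC1 give (b). Subspaces of dimension $j=2,3,\dots$ give (c) in view of \eqref{eq:aj}.
\end{proof}

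Next we drop the Cerami condition. Let
\[
\lambda^*=\sup\Big\{\lambda>0\colon\inf_{\|u\|=\rho}\ph_\lambda(u)>0\text{ for some }\rho>0\Big\}.
\]
On the unit sphere $I\ge1/q_+$ and $J$ is bounded, so $\lambda^*\in(0,\infty]$ under \hf1 alone. As $\ph_\lambda/\lambda$ is nonincreasing in $\lambda$, every $\lambda\in(0,\lambda^*)$ belongs to the set above.

\begin{theorem}\label{th:ae}
Let \hH, \hf1 and \hf2 be satisfied. Then assertions \textnormal{(a)--(c)} of Theorem \ref{th:main} hold for a.a.\ $\lambda\in(0,\lambda^*)$.
\end{theorem}

\begin{proof}
Fix a rational $\lambda_1\in(0,\lambda^*)$. We apply Section \ref{sec:inv} to $\lambda_1f$, with $I_\tau=\tau I$ and $\tau_0=1$. Note that
\[
\ph_{\lambda_1}+I_\tau=(1+\tau)\ph_{\lambda_1/(1+\tau)}.
\]
By Lemma \ref{le:anti}, each of the countably many cones used in the previous proof satisfies \eqref{eq:far} with a suitable $R$. So for a.a.\ $\tau\in(0,1)$ the conclusion of Proposition \ref{pr:key} holds for all of them at once. The critical points solve \eqref{eq:P} with $\lambda=\lambda_1/(1+\tau)$ and satisfy $\ph_\lambda\ge a_j/(1+\tau)$. This proves (a)--(c) for a.a.\ $\lambda\in(\lambda_1/2,\lambda_1)$. These countably many intervals cover $(0,\lambda^*)$.
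\end{proof}

In the remainder of the section we give explicit conditions under which Theorem \ref{th:main} applies.
\begin{enumerate}
\item[\hf3] Condition \hf1 holds with $b$ as in \eqref{eq:power}, and
\[
\limsup_{t\to0}\frac{F(x,t)}{|t|^{p_+}}\le0\quad\text{uniformly for a.a.\ }x\in\Omega .
\]
If $p$ is monotone in a direction, $|t|^{p_+}$ may be replaced by $|t|^{p(x)}$.
\item[\hf4] There are $t_0>0$ and $\theta\in C(\close)$ with $\theta>q$ on $\close$ such that $\essinf_\Omega F(\cdot,\pm t_0)>0$ and $\theta(x)F(x,t)\le tf(x,t)$ for a.a.\ $x\in\Omega$ and all $|t|\ge t_0$.
\end{enumerate}
Since $F(x,t)=f(x,0)t+o(t)$ as $t\to0$, condition \hf3 implies $f(\cdot,0)=0$.

\begin{proposition}\label{pr:ring}
Let \hH{} and \hf3 be satisfied. Then $\lambda^*=\infty$.
\end{proposition}

\begin{proof}
By continuity we can cover $\close$ by finitely many open balls $B_i$, centered in $\close$, and choose numbers $s_i$ such that
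\[
\max\Big\{p_i^+,\sup_{B_i\cap\Omega}r\Big\}<s_i<(p_i^-)^*,\qquad\text{where }p_i^-=\inf_{B_i\cap\Omega}p,\quad p_i^+=\sup_{B_i\cap\Omega}p .
\]
Let $u\in X$ be such that $d=\into|\nabla u|^{p(x)}\dx\in(0,1]$. We extend $u$ by zero and denote its mean value on $B_i$ by $\bar u_i$. We have
\[
\int_{B_i}\Big(\frac{|\nabla u|}{d^{1/p_i^+}}\Big)^{p_i^-}\dx\le|B_i|+\int_{B_i\cap\Omega}\Big(\frac{|\nabla u|}{d^{1/p_i^+}}\Big)^{p(x)}\dx\le|B_i|+1,
\]
and in the same way $\|\nabla u\|_{L^1(\Omega)}\le Cd^{1/p_+}$. The Sobolev-Poincar\'e inequality on $B_i$ and the Poincar\'e inequality in $W_0^{1,1}(\Omega)$ give
\begin{equation}\label{eq:SP}
\|u-\bar u_i\|_{L^{s_i}(B_i)}\le Cd^{1/p_i^+},\qquad|\bar u_i|\le Cd^{1/p_+}.
\end{equation}
Since $\min\{|u|,1\}^{p_+}\le C\big(|u-\bar u_i|^{p_i^+}+|\bar u_i|^{p_+}\big)$, it follows that
\begin{equation}\label{eq:small}
\into\min\{|u|,1\}^{p_+}\dx\le C_1d .
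\end{equation}
Given $\eps>0$, choose $\sigma\in(0,1)$ with $F(x,t)\le\eps|t|^{p_+}$ for $|t|\le\sigma$. For $|t|>\sigma$ and a.a.\ $x\in B_i\cap\Omega$ we have $F(x,t)\le C_\sigma|t|^{s_i}$. If $d$ is small, then $|\bar u_i|\le\sigma/2$, and so $|u|\le2|u-\bar u_i|$ on $\{|u|>\sigma\}$. From \eqref{eq:SP} and \eqref{eq:small} we obtain
\[
J(u)\le\eps C_1d+C_\sigma'\sum_id^{s_i/p_i^+}.
\]
Under the second alternative in \hf3 the same estimate follows with \eqref{eq:modP} in place of \eqref{eq:small}. Now let $\lambda>0$. As $s_i>p_i^+$ and $d\le p_+I(u)$, a small choice of $\eps$ gives $\lambda J(u)\le I(u)/2$ for all $u$ of sufficiently small norm. The claim follows from Proposition \ref{pr:space} (ii).
\end{proof}

\begin{proposition}\label{pr:PS}
Let \hH, \hf1 and \hf4 be satisfied. Then \hf2 holds and $\ph_\lambda$ satisfies the Cerami condition for every $\lambda>0$.
\end{proposition}

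\begin{proof}
By \hf4 the functions $t\mapsto F(x,\pm t)/t^{\theta(x)}$ are nondecreasing on $[t_0,\infty)$. Hence $F(x,t)\ge c|t|^{\theta(x)}$ for $|t|\ge t_0$, and \hf2 holds on every ball $\omega\subseteq\Omega$ with $\inf_\omega\theta>\sup_\omega q$.

Choose $\eps>0$ and a polynomial $\vartheta$ with $q+2\eps\le\vartheta\le\theta-\eps$ on $\close$. By Proposition \ref{pr:space} (i) and density, $u/\vartheta\in X$ and $\|u/\vartheta\|\le C\|u\|$ for all $u\in X$. Lemma \ref{le:h} (i) and \hf4 provide $c_1>0$ with
\begin{align*}
\Phi(x,t)-\frac{th(x,t)}{\vartheta(x)}&\ge2c_1\Phi(x,t)-C&&\text{for }t\ge0,\\
\frac{tf(x,t)}{\vartheta(x)}-F(x,t)&\ge c_1|t|^{\theta(x)}-C&&\text{for }t\in\R .
\end{align*}
Distinguishing the cases $s\le\sigma t$ and $s>\sigma t$, we also find for $s,t\ge0$ and $\sigma>0$ that
\[
h(x,t)s\le\sigma th(x,t)+sh(x,s/\sigma)\le\sigma(q_++1)\big(\Phi(x,t)+\Phi(x,s/\sigma)\big).
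\]
We fix $\sigma$ with $\sigma(q_++1)\|\nabla(1/\vartheta)\|_\infty\le c_1$ and use this inequality for the term of $\langle A(u),u/\vartheta\rangle$ which contains $u\nabla(1/\vartheta)$. This gives
\begin{align*}
\ph_\lambda(u)-\langle\ph_\lambda'(u),u/\vartheta\rangle&\ge c_1I(u)+c_1\into\big(\lambda|u|^{\theta(x)}-\Phi(x,|u|/\sigma)\big)\dx-C\\
&\ge c_1I(u)-C,
\end{align*}
because $\Phi(x,s/\sigma)/s^{\theta(x)}\to0$ uniformly as $s\to\infty$. So every Cerami sequence $\{u_n\}$ is bounded. Along a weakly convergent subsequence, $A(u_n)=\ph_\lambda'(u_n)+\lambda J'(u_n)$ converges in $X^*$ by Lemma \ref{le:conv}. By Lemma \ref{le:homeo} this subsequence converges in $X$.
\end{proof}

Theorem \ref{th:main} and Propositions \ref{pr:ring} and \ref{pr:PS} together give the following.

\begin{theorem}\label{th:explicit}
Let \hH, \hf3 and \hf4 be satisfied. Then, for every $\lambda>0$, problem \eqref{eq:P} has nontrivial weak solutions $u_0\ge0$ and $v_0\le0$ and a sign-changing weak solution. If $f$ is odd, it has a sequence of sign-changing weak solutions whose energies tend to $+\infty$.
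\end{theorem}

\begin{remark}
The hypotheses of each of \cite[Theorems 5.9 and 5.13]{ACW}, which assert the existence of $u_0$ and $v_0$ only, imply \hH, \hf3 and \hf4 with the constant $\theta=q_+(1+\kappa/q_-)$. Hence they imply the existence of a sign-changing solution as well.
\end{remark}

\section{Nodal domains}\label{sec:nod}

Under \hH{} the solutions are not known to be continuous, so we use the notion of nodal domain from \cite{CW,ACW}. Given $w\in X$, consider the Borel sets $G\subseteq\Omega$ such that $w1_G\in(P\cup(-P))\setminus\{0\}$, and identify sets which differ by a null set. The nodal domains of $w$ are the minimal sets of this family. In this section we assume the following.
\begin{enumerate}
\item[\hf5] There is $Q\ge q_++3/8$ such that, for a.a.\ $x\in\Omega$, the function $t\mapsto f(x,t)/|t|^{Q-1}$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$. Moreover, $\essinf_\Omega F(\cdot,\pm t_0)>0$ for some $t_0>0$.
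\end{enumerate}

\begin{remark}
The monotonicity in \eqref{eq:old} is the case $Q=q_++1$. The positivity in \hf5 is a consequence of the superlinearity of $F$, which is used in \cite[Sections 6 and 7]{ACW} and which we regard as one of the hypotheses there. It does not follow from the monotonicity alone and cannot be omitted: for $f(x,t)=-|t|^{s-2}t$ with $p_+<s<Q$ the quotient is increasing, but \eqref{eq:P} has only the trivial solution.
\end{remark}

\begin{proposition}\label{pr:fiber}
Let \hH, \hf1 and \hf5 be satisfied and let $\lambda>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Condition \hf4 holds, and $\ph_\lambda(u)\to-\infty$ as $\|u\|\to\infty$ in every finite dimensional subspace of $X$.
\item There is $\rho>0$ with $m=\inf_{\|u\|=\rho}\ph_\lambda(u)>0$.
\item If $v\ne0$ and $\langle\ph_\lambda'(v),v\rangle=0$, then $\ph_\lambda(v)=\max_{t\ge0}\ph_\lambda(tv)\ge m$.
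\end{enumerate}
\end{proposition}

\begin{proof}
Integrating the monotonicity in \hf5 we get $QF(x,t)\le tf(x,t)$ for all $t\in\R$. So \hf4 holds with $\theta=Q$, and $F(x,t)\ge c|t|^Q-C$. In particular $X\subseteq L^Q(\Omega)$, and
\[
\ph_\lambda(u)\le\|u\|^{q_++\kappa}-c\|u\|_{L^Q(\Omega)}^Q+C\quad\text{for }\|u\|\ge1 .
\]
Since $Q>q_++\kappa$, part (i) follows. The inequality $QF\le tf$ also gives $F(x,\rho t)\le\rho^QF(x,t)$ for $0<\rho\le1$. Hence $\ph_\lambda(\rho u)\ge\rho^{q_++\kappa}/q_+-C\rho^Q$ for $\|u\|=1$, which proves (ii). Finally, by Lemma \ref{le:h} (ii) and \hf5, the function
\[
t^{1-Q}\frac{\mathrm{d}}{\mathrm{d}t}\ph_\lambda(tv)=\into\frac{h(x,t|\nabla v|)|\nabla v|-\lambda f(x,tv)v}{t^{Q-1}}\dx
\]
is nonincreasing in $t>0$. In the situation of (iii) it vanishes at $t=1$. So $t=1$ maximizes $\ph_\lambda(tv)$, and $\ph_\lambda(v)\ge\ph_\lambda(\rho v/\|v\|)\ge m$.
\end{proof}

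By a splitting of $w\in X$ of length $n$ we mean a representation $w=v_1+\dots+v_n$ with $v_i\in(P\cup(-P))\setminus\{0\}$ and $v_iv_l=0$ a.e.\ for $i\ne l$. A sign-changing $w$ has the splitting $w^++(-w^-)$. Note that $\nabla v_i=0$ a.e.\ on $\{v_i=0\}$. So if $w$ is a weak solution, then $\langle\ph_\lambda'(v_i),v_i\rangle=\langle\ph_\lambda'(w),v_i\rangle=0$, and Proposition \ref{pr:fiber} (iii) applies to each $v_i$. For $j<n$ and $t_1,\dots,t_j\ge0$ this gives
\begin{equation}\label{eq:split}
\ph_\lambda\Big(\sum_{i=1}^jt_iv_i\Big)=\sum_{i=1}^j\ph_\lambda(t_iv_i)\le\sum_{i=1}^j\ph_\lambda(v_i)\le\ph_\lambda(w)-m .
\end{equation}
If $f$ is odd, \eqref{eq:split} holds for all $t_1,\dots,t_j\in\R$.

\begin{lemma}\label{le:count}
Let $w=v_1+\dots+v_n$ be a splitting of maximal length. Then the nodal domains of $w$ are exactly the $n$ sets $G_i=\{v_i\ne0\}$.
\end{lemma}

\begin{proof}
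The sets $G_i$ are disjoint and $w1_{G_i}=v_i$. Let $G$ be any Borel set with $w1_G\in(P\cup(-P))\setminus\{0\}$. By Proposition \ref{pr:space} (iii), $|v_i|1_G=\min\{|w|1_G,|v_i|\}\in X$. Hence $v_i1_G$ and $v_i-v_i1_G$ belong to $X$, and by the maximality of $n$ one of them is zero. Since $w1_G\ne0$, the set $G$ contains some $G_i$ up to a null set. So the $G_i$ are precisely the minimal sets.
\end{proof}

We arrive at the last result of the paper. Compared with \cite[Theorem 7.2]{ACW}, it uses neither the gap $q_++1<p_-^*$, nor the monotonicity of $p$, nor a sign condition on $tf-q_+(1+\kappa/q_-)F$.

\begin{theorem}\label{th:nodal}
Let \hH, \hf1 and \hf5 be satisfied and let $\lambda>0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The functional $\ph_\lambda$ attains its infimum on the set $\mathcal{S}$ of sign-changing weak solutions of \eqref{eq:P}, and every minimizer has exactly two nodal domains.
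\item If $f$ is odd, there are $w_j\in\mathcal{S}$, $j\ge2$, such that $w_j$ has at least two and at most $j$ nodal domains, and $\ph_\lambda(w_j)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $\lambda=1$. By Propositions \ref{pr:fiber} and \ref{pr:PS}, Proposition \ref{pr:cerami} applies to every cone of type \hC2 or \hC3. In particular, $\mathcal{S}\ne\emptyset$.

(a) Every $w\in\mathcal{S}$ satisfies $\ph(w^+)\ge m$ and $\ph(-w^-)\ge m$, so $\inf_{\mathcal{S}}\ph\ge2m$. By the Cerami condition, a minimizing sequence has a convergent subsequence. Its limit is a critical point which satisfies the same two inequalities, by Proposition \ref{pr:space} (iii). Hence it is a minimizer in $\mathcal{S}$.

Suppose that a minimizer $w$ has a splitting of length $n\ge3$. We order it so that $v_1\in P$ and $v_2\in-P$. Proposition \ref{pr:cerami}, applied to the cone generated by $v_1$ and $v_2$, together with \eqref{eq:split} gives $u\in\mathcal{S}$ with $\ph(u)\le\ph(w)-m$. This is impossible, and Lemma \ref{le:count} finishes the proof of (a).

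(b) By Proposition \ref{pr:cerami} the set $\mathcal{S}_j=\{w\in\mathcal{S}\colon\ph(w)\ge a_j\}$ is nonempty. Choose $w_j\in\mathcal{S}_j$ with $\ph(w_j)<\inf_{\mathcal{S}_j}\ph+m$. Suppose that $w_j$ has a splitting of length $n>j$. Then Proposition \ref{pr:cerami}, applied to the span of $v_1,\dots,v_j$, together with \eqref{eq:split} gives $u\in\mathcal{S}_j$ with $\ph(u)\le\ph(w_j)-m$, a contradiction. The assertion follows from Lemma \ref{le:count} and \eqref{eq:aj}.
\end{proof}

The following examples illustrate the range of the results.

\begin{example}\label{ex}
Let $r\in C(\close)$ with $q(x)<r(x)<p^*(x)$ on $\close$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The function $f(x,t)=|t|^{r(x)-2}t$ satisfies \hf1 and \hf4. So for every $\lambda\in(0,\lambda^*)$ there are two solutions of constant sign and infinitely many sign-changing ones. We have $\lambda^*=\infty$ if $r_->p_+$ or if $p$ is monotone in a direction, and in particular whenever $p$ is constant. Theorem \ref{th:nodal} applies if $r_-\ge q_++3/8$.
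\item In \textnormal{(i)}, let $p,q,r,\mu$ be constant with $r<q+\kappa$. At the point where the maximum defining $\kappa$ is attained we have $s/L=1-s=\kappa$, so the quotient \eqref{eq:zeta} equals $\kappa$. For large $\mu$ the function $t^{1-r}h(t)$ therefore has positive derivative at this point. It tends to $\infty$ as $t\to0$ and to $0$ as $t\to\infty$, so it takes some value three times. For $v(x)=(\eps-|x-x_0|)^+$, supported in a closed ball $B\subseteq\Omega$, we have
\[
t^{1-r}\frac{\mathrm{d}}{\mathrm{d}t}\ph_\lambda(tv)=|B|\,t^{1-r}h(t)-\lambda\|v\|_{L^r(\Omega)}^r .
\]
Hence, for suitable $\lambda$, the ray through $v$ meets the Nehari set at least three times. The unique projection onto the Nehari set used in \cite{ACW} is then lost, while Theorem \ref{th:explicit} still applies. This also shows that $3/8$ cannot be replaced in Lemma \ref{le:h} \textnormal{(ii)} by a number below $\kappa$.
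\item Let $a,g\in L^\infty(\Omega)$ with $a\ge1$ on some ball, and let
\[
f(x,t)=a(x)|t|^{r(x)-2}t\,(1+2\sin|t|)+g(x).
\]
Then $F(x,t)=a(x)|t|^{r(x)}/r(x)+O(|t|^{r(x)-1}+|t|)$, so \hf1 and \hf2 hold, although $a$ may change sign and $f(x,\cdot)$ oscillates. Theorem \ref{th:ae} gives a sign-changing solution for a.a.\ $\lambda\in(0,\lambda^*)$. If $g=0$ and $r_->p_+$, it gives infinitely many for a.a.\ $\lambda>0$.
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{ACW} R. Arora, \'A. Crespo-Blanco, P. Winkert, {\it On logarithmic double phase problems}, J. Differential Equations {\bf 433} (2025), 113247; arXiv:2309.09174.

\bibitem{ACW2} R. Arora, \'A. Crespo-Blanco, P. Winkert, {\it Logarithmic double phase problems with generalized critical growth}, arXiv:2501.17985.

\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, {\it Non-autonomous functionals, borderline cases and related function classes}, St. Petersburg Math. J. {\bf 27} (2016), 347--379.

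\bibitem{BL} T. Bartsch, Z. Liu, {\it On a superlinear elliptic $p$-Laplacian equation}, J. Differential Equations {\bf 198} (2004), 149--175.

\bibitem{BLW} T. Bartsch, Z. Liu, T. Weth, {\it Nodal solutions of a $p$-Laplacian equation}, Proc. London Math. Soc. (3) {\bf 91} (2005), 129--152.

\bibitem{BGSW} F. Borer, L. Gasi\'nski, M.F. Stapenhorst, P. Winkert, {\it Least energy sign-changing solution for logarithmic double phase problems with nonlinear boundary condition}, Calc. Var. Partial Differential Equations {\bf 64} (2025).

\bibitem{BNT} M.-M. Boureanu, B. Noris, S. Terracini, {\it Sub and supersolutions, invariant cones and multiplicity results for $p$-Laplace equations}, arXiv:1210.2274.

\bibitem{CZ} D.R. Cheng, X. Zhou, {\it Existence of constant mean curvature 2-spheres in Riemannian 3-spheres}, Comm. Pure Appl. Math. {\bf 76} (2023), 3374--3436.

\bibitem{CM} M. Colombo, G. Mingione, {\it Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. {\bf 215} (2015), 443--496.

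\bibitem{CW} \'A. Crespo-Blanco, P. Winkert, {\it Nehari manifold approach for superlinear double phase problems with variable exponents}, Ann. Mat. Pura Appl. (4) {\bf 203} (2024), 605--634.

\bibitem{DM} G. Dinca, J. Mawhin, ``Brouwer Degree -- The Core of Nonlinear Analysis'', Birkh\"auser/Springer, Cham, 2021.

\bibitem{Ek} I. Ekeland, {\it On the variational principle}, J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

\bibitem{FZZ} X. Fan, Q. Zhang, D. Zhao, {\it Eigenvalues of $p(x)$-Laplacian Dirichlet problem}, J. Math. Anal. Appl. {\bf 302} (2005), 306--317.

\bibitem{HKW} K. Ho, Y.-H. Kim, P. Winkert, {\it H\"older regularity for logarithmic double phase problems}, arXiv:2607.16749.

\bibitem{Je} L. Jeanjean, {\it On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 129} (1999), 787--809.

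\bibitem{LD} W. Liu, G. Dai, {\it Existence and multiplicity results for double phase problem}, J. Differential Equations {\bf 265} (2018), 4311--4334.

\bibitem{LS} Z. Liu, J. Sun, {\it Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations {\bf 172} (2001), 257--299.

\bibitem{Ma} P. Marcellini, {\it Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations {\bf 90} (1991), 1--30.

\bibitem{MW} V. Morabito, P. Winkert, {\it Multiple solutions to logarithmic double phase problems involving superlinear nonlinearities}, Z. Anal. Anwend. (2026), DOI 10.4171/ZAA/1812.

\bibitem{PRR} N.S. Papageorgiou, V.D. R\u{a}dulescu, D.D. Repov\v{s}, {\it Ground state and nodal solutions for a class of double phase problems}, Z. Angew. Math. Phys. {\bf 71} (2020), Paper No. 15.

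\bibitem{PL} T. Pham Dinh, H.A. Le Thi, {\it Convex analysis approach to d.c.\ programming: theory, algorithms and applications}, Acta Math. Vietnam. {\bf 22} (1997), 289--355.

\bibitem{SZ} L. Song, W. Zou, {\it Sign-changing prescribed mass solutions with large energy for $L^2$-supercritical NLS on bounded domains and compact metric graphs}, arXiv:2603.16730.

\bibitem{St} M. Struwe, {\it The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. {\bf 160} (1988), 19--64.

\bibitem{ZZ} Q. Zhang, C. Zhao, {\it Existence of strong solutions of a $p(x)$-Laplacian Dirichlet problem without the Ambrosetti-Rabinowitz condition}, Comput. Math. Appl. {\bf 69} (2015), 1--12.

\bibitem{Zh} V.V. Zhikov, {\it Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 50} (1986), 675--710.

\bibitem{Zo} W. Zou, ``Sign-Changing Critical Point Theory'', Springer, New York, 2008.

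\end{thebibliography}
\end{document}
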